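# Weak diffusion stabilises chimera states, but can drive identical oscillators away from the Ott–Antonsen manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider populations of identical phase oscillators with sinusoidal mean-field coupling and independent noise of intensity $\varepsilon$. For $\varepsilon=0$, the Ott–Antonsen manifold is invariant but does not attract drifting populations. Weak noise has been expected to restore attraction in generic situations. We obtain an explicit criterion deciding whether a stable equilibrium on this manifold is attracting or unstable for small $\varepsilon>0$. It implies that all stable stationary chimeras of the Abrams–Mirollo–Strogatz–Wiley model become exponentially stable, with a basin that does not shrink with $\varepsilon$. It also shows that the general expectation is false: for an open set of active rotator models, generic solutions keep returning to a distance from the manifold that is independent of $\varepsilon$. The proofs straighten the transport and average the diffusion along it.

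*2020 Mathematics Subject Classification.* 34C15, 35Q84 (primary), 34C29, 35B35 (secondary).

## 1 Introduction

Arrays of Josephson junctions, networks of theta neurons and many models of synchronisation consist of identical phase oscillators, driven by a common field through the first harmonic of their phase. For $M$ large populations subject to independent noise, the phase densities $\rho_j(t,\theta)$ obey

$$\partial_t\rho_j+\partial_\theta\bigl[(\omega_j+\operatorname{Im}(H_je^{-i\theta}))\rho_j\bigr]=\varepsilon\,\partial_{\theta\theta}\rho_j,\qquad \dot y=g(y,Z),\qquad Z_j=\int e^{i\theta}\rho_j\,d\theta .\tag{1.1}$$

Here $\theta\in\mathbb R/2\pi\mathbb Z$, and $\omega_j\in\mathbb R$, $H_j\in\mathbb C$ are functions of $(y,Z)$. The optional variable $y\in\mathbb R^d$ may describe an electrical load or a synapse.

For $\varepsilon=0$, Ott and Antonsen [17] found that the Poisson kernels form an invariant manifold, on which (1.1) reduces to an ordinary differential equation. This reduction is the standard tool for such systems, and it gave the bifurcation diagram of two-population chimera states [1]. However, the constants of motion of Watanabe and Strogatz [24] prevent the manifold from attracting drifting populations of identical oscillators. Off the manifold, a stationary chimera is replaced by a continuum of time-periodic ones [19].

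It is natural to ask whether weak noise removes this degeneracy in favour of the Ott–Antonsen solution. Formal perturbation theory [23] and numerical work [15, 22] suggest that it does. Tyulkina, Goldobin, Klimenko and Pikovsky [22] expected the stabilising effect to be "a rather generic property", and left its systematic analysis as an open problem. Informally, our answer is the following (see Theorems 2.2–2.4). The fate of a stable Ott–Antonsen equilibrium is decided by the sign of one explicit number per drifting population. The sign is always stabilising for the stable chimeras of [1]. It is destabilising for an open set of active rotator models, near a $2:1$ resonance.

Attraction to the Ott–Antonsen manifold has been studied for distributed frequencies [18, 8, 10] and for Cauchy noise [5], where an additional damping acts on all harmonics. The work [14] relates the manifold to unstable manifolds of finite noiseless systems, and [11] treats active rotators at fixed noise, close to the Kuramoto model. Clustering instabilities in noisy spiking networks are analysed formally in [4]. The closest works are the expansions [23, 22, 12]. We know of no earlier proof of transverse stability or instability in the weak-noise regime considered here.

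Our strategy is taken from Barré, Berglund and Horii [3], who study a viscous conservation law coupled to a relaxation oscillator. They pass to coordinates in which the inviscid motion is explicit, average the diffusion along this motion, and obtain a dissipative operator with a rank-one feedback term. In their problem, a positivity argument prevents the feedback from causing an instability. Here the feedback has no sign, and both outcomes occur. We also use the Möbius description of the flow [24, 16, 6], the conformal barycentre [9], and an energy with weights $1/k$, as in [7].

Section 2 states the results, and Section 3 evaluates the criterion in the two examples. Section 4 straightens the transport. Section 5 constructs the stationary solution and determines its stability by averaging. Section 6 treats the global dynamics of active rotators, and the appendix deals with regularity.

## 2 Model and results

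### 2.1 A transport–ODE system on the circle

With $\xi=e^{i\theta}$, the drift in (1.1) becomes

$$\dot\xi=v(\xi;\omega,H):=i\omega\xi+\tfrac12\bigl(H-\bar H\xi^2\bigr).$$

For $|z|\le1$, let $\mathcal P_z$ be the probability measure with $\int\xi^k\,d\mathcal P_z=z^k$ for all $k\ge1$. It is a Poisson kernel if $|z|<1$ and a Dirac mass if $|z|=1$. The *Ott–Antonsen manifold* is $\mathcal M=\{\mathcal P_z:|z|\le1\}$. For $X=(y,z)\in\mathbb R^d\times\mathbb C^M$, set

$$F(X,Z)=\Bigl(g(y,Z),\ \bigl(v(z_j;\omega_j(y,Z),H_j(y,Z))\bigr)_{j}\Bigr).$$

The *Ott–Antonsen equation* is

$$\dot X=F(X,z).\tag{2.1}$$

Stars denote values at an equilibrium $X^*$ of (2.1) with all $|z_j^*|\le1$. We call population $j$ *drifting* if $|z_j^*|<1$, and *locked* otherwise. We also write

$$q=\frac{z}{1-|z|^2},\qquad p=\frac{1+|z|^2}{1-|z|^2},\qquad \Omega=\omega+\operatorname{Im}(H\bar z).$$

**Assumption 2.1** (Properties of the equilibrium).

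- **Regularity:** $g$, $\omega_j$ and $H_j$ are of class $C^2$ in the real sense, with bounded derivatives.
- **Stability on the manifold:** all eigenvalues of the Jacobian $J$ of (2.1) at $X^*$ have negative real part.
- **Distinct frequencies:** the numbers $|\Omega_j^*|$ of the drifting populations are nonzero and pairwise distinct.

We write $\Psi=(y,\rho_1,\dots,\rho_M)$ for the state, and $\Psi^*=(y^*,\mathcal P_{z_1^*},\dots,\mathcal P_{z_M^*})$. For $\varepsilon>0$ and arbitrary initial probability measures, (1.1) has a unique global solution, which is smooth for $t>0$. On bounded time intervals it depends continuously on the data in the Wasserstein distance $W_1$. These facts are standard [21, 13].

Distances between states are measured by

$$d(\Psi,\Psi')=|y-y'|+\sum_j\|\rho_j-\rho_j'\|_j,\qquad \|\mu\|_j^2=\sum_{k\ge1}\frac1k\Bigl|\int(\xi-\xi_j)^k\,d\mu\Bigr|^2 .$$

For a drifting population, $\xi_j=0$, which gives the $H^{-1/2}$ norm. For a locked one, $\xi_j=\tau H_j^*$, where the small constant $\tau>0$ is fixed in Lemma 4.2 and ensures $|z_j^*-\xi_j|<1$. In that case, every probability measure carried by a short arc around $z_j^*$ is close to $\mathcal P_{z_j^*}$.

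### 2.2 The case $\varepsilon=0$

Without noise, each density is transported by Möbius maps of the circle. These maps preserve $\mathcal M$ and the $H^{-1/2}$ norm above, so the distance of a drifting population to $\mathcal M$ in this norm is conserved. Accordingly, the linearisation at $\Psi^*$ has the neutral eigenvalues $\pm ik\Omega_j^*$, $k\ge2$. The question is how diffusion moves them.

### 2.3 Main results and discussion

Fix a drifting population $j$. Linearise $\dot X=F(X,Z)$ at $(X^*,z^*)$, and close the system by

$$\delta Z_l=\delta z_l\quad(l\ne j),\qquad \delta Z_j=\delta z_j-(1-|z_j^*|^2)\,\bar z_j^*\,e^{2i\Omega_j^*t}.\tag{2.2}$$

This forced linear system has a unique solution of period $\pi/|\Omega_j^*|$. Let $\delta q(t)$ and $\delta\Omega(t)$ be the first variations of $q_j$ and $\Omega_j$ along it. With $[\,\cdot\,]_{\rm av}$ the time average, define

$$\Lambda_j=-4-24|q_j^*|^2+\operatorname{Re}\Bigl[e^{-2i\Omega_j^*t}\Bigl(2(q_j^*)^2\frac{\delta\Omega}{\Omega_j^*}-4q_j^*\,\delta q\Bigr)\Bigr]_{\rm av}.\tag{2.3}$$

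The first two terms are the direct damping of the second harmonic by diffusion. The last one is the feedback through the mean field.

**Theorem 2.2** (Main result). *Let Assumption 2.1 hold, and let $\Lambda_j\neq0$ for every drifting population. There exist $\varepsilon_0,\delta_0,c,C>0$ such that, for $0<\varepsilon<\varepsilon_0$, the system (1.1) has a stationary solution $\Psi^\varepsilon$ with $d(\Psi^\varepsilon,\Psi^*)\le C\varepsilon$ and the following properties.*

1. *If all $\Lambda_j$ are negative, every solution with $d(\Psi(0),\Psi^*)\le\delta_0$ satisfies*
$$d(\Psi(t),\Psi^\varepsilon)\le Ce^{-c\varepsilon t}\,d(\Psi(0),\Psi^\varepsilon)\qquad\forall t\ge0 .$$
2. *If some $\Lambda_j$ is positive, there are smooth initial conditions arbitrarily close to $\Psi^\varepsilon$ whose solutions satisfy $\max_lW_1(\rho_l(t),\mathcal M)\ge\delta_0$ at some time $t$.*

Our first application is the model of [1], in which $M=2$, there is no variable $y$, and

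$$\omega_1=\omega_2=\omega_0,\qquad H_1=e^{-i\alpha}(\mu Z_1+\nu Z_2),\qquad H_2=e^{-i\alpha}(\mu Z_2+\nu Z_1),\tag{2.4}$$

with $\mu>\nu>0$ and $0<\alpha<\pi/2$. On $\{|z_1|=1\}$, equation (2.1) gives a planar system for $z=z_2/z_1$. A *stable chimera* is an equilibrium of this system with $|z|<1$ whose eigenvalues have negative real part. We represent it by $\Psi^*=(\mathcal P_1,\mathcal P_z)$.

**Theorem 2.3** (Stability of chimeras). *For every stable chimera of (2.4), there exist $\varepsilon_0,\delta_0,c,C>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$. The system (1.1) has a rotating wave $\Psi^\varepsilon(\theta-\varpi^\varepsilon t)$ with $d(\Psi^\varepsilon,\Psi^*)\le C\varepsilon$. For every solution with $d(\Psi(0),\Psi^*)\le\delta_0$, there is a phase $\chi(t)$ such that $\chi(t)-\varpi^\varepsilon t$ converges and*
$$d\bigl(\Psi(t,\cdot+\chi(t)),\Psi^\varepsilon\bigr)\le Ce^{-c\varepsilon t}.$$

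Our second application is the active rotator model [20] with a phase lag. Here $M=1$, there is no variable $y$, $\omega$ is constant, and

$$H=b+\kappa Z,\qquad b\in\mathbb R,\quad\kappa=\kappa_1+i\kappa_2\in\mathbb C.\tag{2.5}$$

Let $\mathcal D$ be the complete metric space of probability densities in $H^1$.

**Theorem 2.4** (Failure of attraction). *There is a nonempty open set of parameters $(\omega,b,\kappa)$ for which the following holds.*

1. *Equation (2.1) has a linearly stable equilibrium that attracts the whole open unit disc.*
2. *There exist $\eta,\varepsilon_0>0$ such that, for every $0<\varepsilon<\varepsilon_0$ and all $\rho(0)$ outside a meagre subset of $\mathcal D$,*
$$\limsup_{t\to\infty}W_1(\rho(t),\mathcal M)>\eta .$$

Thus the reduced equation can predict global convergence to equilibrium, while arbitrarily weak noise drives generic solutions a fixed distance away from the whole manifold.

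We do not identify the attractor in Theorem 2.4. Theorem 2.2 leaves aside coinciding frequencies and the borderline case $\Lambda_j=0$. It also does not cover limit cycles of (2.1), such as the breathing chimeras simulated in [22].

## 3 Examples

### 3.1 The criterion in polar coordinates

Consider a drifting population whose equilibrium value $z$ is nonzero, and drop stars and indices. Put $r=|z|$ and $a=(1-r^2)/2$. The condition $v(z)=0$ reads

$$H=-i\Omega z/a,\qquad \omega=(1-a)\Omega/a.\tag{3.1}$$

Write $\delta z=z(x_1+ix_2)$, $\delta Z=z(Y_1+iY_2)$ and $\delta H=z(h_1+ih_2)$. The linearised equation for $z$ is

$$\dot x_1=ah_1-\Omega x_2,\qquad \dot x_2=\delta\omega+(1-a)h_2+\Omega x_1.\tag{3.2}$$

Along the periodic solution of (2.2), write each real quantity as $f=c_0\hat fe^{2i\Omega t}+\text{c.c.}$, with $c_0=-a\bar z/z$. Then (2.2) becomes

$$\hat Y_1=\hat x_1+1,\qquad \hat Y_2=\hat x_2-i.\tag{3.3}$$

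**Proposition 3.1.** *One has*
$$\Lambda=-4+2|q|^2(\Theta-12),\qquad \Theta=\operatorname{Re}\bigl[3(1-a)\hat x_1+a^2\hat h_2/\Omega\bigr].$$

*Proof.* We have $\delta q/q=px_1+ix_2$, where $p=(1-a)/a$. By (3.1) and (3.2),
$$\delta\Omega=\delta\omega+r^2h_2-\Omega r^2x_1/a=\dot x_2-ah_2-p\Omega x_1 .$$
The coefficient of $e^{2i\Omega t}$ in $2\delta q/q-\delta\Omega/\Omega$ is therefore $c_0(3p\hat x_1+a\hat h_2/\Omega)$. Insert this in (2.3), and use $-2q^2c_0=2a|q|^2$. ∎

### 3.2 Two populations

*Proof of Theorem 2.3, given Theorem 2.2.* We pass to the frame rotating with angle $\chi$, where $\chi(0)=0$, $\dot\chi=\omega_0+\operatorname{Im}H_1$, and $H_1$ is computed in that frame. The system keeps the form (1.1), with $\omega_1=\omega_2=-\operatorname{Im}H_1$.

Now $v(1;\omega_1,H_1)=0$ for every value of $H_1$. Hence $X^*=(1,z)$ is an equilibrium, and $\frac{d}{dt}\delta z_1=-(\operatorname{Re}H_1^*)\delta z_1$. In particular $J$ is block triangular, and $\delta z_1=0$ along the periodic solution of (2.2). Also $z\ne0$, since $\nu\neq0$.

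**Parametrisation.** Rescale time so that $\mu e^{-i\alpha}=u-i$, where $u=\cot\alpha>0$. Set $s=\cos^2\alpha$, $n=\Omega/a$ and $m=n-1$. By (3.1), $\nu e^{-i\alpha}/z=-u-im$. Hence
$$Q:=\nu e^{-i\alpha}z=r^2(-u+im)e^{-2i\alpha}=ur^2(1+2m-2sn)+ir^2(2sn-m).$$
Since $H_1=u-i+Q$, the second relation in (3.1) reads $1-\operatorname{Im}Q=(1-a)n$. This gives
$$2snr^2=a(1-m),\qquad Q=u(1+2m-3an)+i(an-m).\tag{3.4}$$

The variations are $h_1+ih_2=(u-i)(Y_1+iY_2)$ and $\delta\omega=-\operatorname{Im}\bigl(Q(Y_1+iY_2)\bigr)$. With $\Gamma=2m+a-3an$, equations (3.2) and (3.3) become $(2ian-A)\hat x=f$, where
$$A=\begin{pmatrix}au&-am\\ m-1+a&-u\Gamma\end{pmatrix},\qquad f=\begin{pmatrix}a(u-i)\\-(1-m+am)+iu\Gamma\end{pmatrix}.$$
The matrix $A$ is the Jacobian of the planar system.

**Consequences of stability.** By (3.4), $1+m$ and $1-m$ have the same sign, so $|m|<1$. The condition $\operatorname{tr}A=u(3an-2m)<0$ gives
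$$m>0,\qquad a<\tfrac13,\qquad 0<\Gamma<2 .$$
The condition $\det A=a[m(m-1+a)-u^2\Gamma]>0$ then gives $1-m<a$, and moreover $\det A<a^2$. Thus $m>2/3$, $n>5/3$ and $r^2>1/3$. By (3.4), $s<0.9a^2<0.1$, and therefore $u^2=s/(1-s)<a^2$.

Finally, $\Omega=an>0$ and $\operatorname{Re}H_1^*=un(2-3a)>0$. So Assumption 2.1 holds.

**Sign of $\Lambda$.** We have
$$\operatorname{Re}\det(2ian-A)=\det A-4a^2n^2<-10a^2,$$
as well as $|f_1|<1.06a$, $|f_2|<2.9a$ and $|2ian+u\Gamma|<4.5a$. Cramer's rule gives $|\hat x_1|<1$. The first row of the system gives $m|\hat x_2|<1.06+4.02$, so that $|\hat x_2|<8$. Hence $|\hat h_2|=|u\hat Y_2-\hat Y_1|<5$, and
$$\Theta<3+5a/n<4 .$$
By Proposition 3.1, $\Lambda<-4$, and the first part of Theorem 2.2 applies. It also shows that $\dot\chi$ converges exponentially fast to a constant $\varpi^\varepsilon$. ∎

### 3.3 Active rotators

**Proposition 3.2.** *Let $\omega>0$, $\kappa_1<0<\kappa_2$ and $0<b<\omega+\kappa_2$ in (2.5). Then (2.1) has exactly one equilibrium in the open disc, and it satisfies Assumption 2.1. Moreover, $\Lambda\to72$ as $(\omega,b,\kappa)\to(3,3\sqrt2,2i)$.*

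*Proof.* Since $b\ne0$, the origin is not an equilibrium. By (3.1), equilibria in the disc satisfy $b=-z\bigl(\kappa+2i\omega/(1+r^2)\bigr)$. They correspond to the roots of
$$b^2=\kappa_1^2r^2+\Bigl(\kappa_2r+\frac{2\omega r}{1+r^2}\Bigr)^2 .$$
On $[0,1]$ the right-hand side increases strictly from $0$ to a value above $b^2$, so there is exactly one root. It has $\Omega=\omega a/(1-a)>0$. Since $h_1+ih_2=\kappa(Y_1+iY_2)$, the system (3.2) gives
$$\operatorname{tr}J=\kappa_1<0,\qquad\det J=a(1-a)\kappa_1^2+(\Omega+a\kappa_2)(\Omega+(1-a)\kappa_2)>0 .$$

At the limiting parameters, $r^2=1/2$, $a=1/4$, $\Omega=1$ and $|q|^2=2$. The system (3.2)–(3.3) reads
$$2i\hat x_1=-\tfrac32\hat x_2+\tfrac i2,\qquad 2i\hat x_2=\tfrac52\hat x_1+\tfrac32 .$$
It is nonsingular and gives $\hat x_1=13$, so that $\hat h_2=28$. Hence $\Theta=31$ and $\Lambda=72$. ∎

In this limit the eigenvalues of $J$ are $\pm i\sqrt{15}/2$, close to $\pm2i\Omega$. This near-resonance makes the feedback large.

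## 4 Straightening the transport

From now on, $c$ and $C$ denote positive constants that are independent of $\varepsilon$ and may change from line to line. The computations are done for regular solutions, which is justified in Appendix A.

### 4.1 Moment equations

For sequences $u=(u_k)_{k\ge1}$, with the convention $u_0=0$, set
$$\langle u,w\rangle=\sum_k\frac{u_k\bar w_k}{k},\qquad\|u\|^2=\langle u,u\rangle,\qquad|u|^2=\sum_k|u_k|^2,\qquad(Nu)_k=ku_k .$$
Let $e_k$ be the unit sequences. For a polynomial $P=P_0+P_1\zeta+P_2\zeta^2$, define
$$(T_Pu)_k=k(P_0u_{k-1}+P_1u_k+P_2u_{k+1}),\qquad P^\dagger=\bar P_2+\bar P_1\zeta+\bar P_0\zeta^2,\qquad |P|=\sum_l|P_l| .$$
Shifting indices shows that the formal adjoint of $T_P$ is $T_{P^\dagger}$, and that

$$\|T_Pu\|\le C|P|\,\|Nu\|,\qquad\|N^{-1}T_Pu\|\le C|P|\,\|u\|,\qquad|\langle T_Pu,w\rangle|\le|P|\,|u|\,|w|,\tag{4.1}$$

$$\operatorname{Re}\langle T_Pu,u\rangle\le\bigl(\operatorname{Re}P_1+|P_0+\bar P_2|\bigr)|u|^2.\tag{4.2}$$

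Let $\zeta(t,\xi)$ be a Möbius function of $\xi$. Möbius maps preserve quadratic vector fields, so there are quadratic polynomials $P$ and $R$ with
$$\partial_t\zeta+v\,\partial_\xi\zeta=P(\zeta),\qquad i\xi\,\partial_\xi\zeta=R(\zeta).$$
Testing (1.1) against $\zeta^k$ shows that the moments $m_k=\int\zeta^k\,d\rho$ satisfy

$$\dot m=T_Pm+P_0e_1+\varepsilon T_R(T_Rm+R_0e_1).\tag{4.3}$$

### 4.2 Drifting populations

For $|z|<1$, we use
$$\zeta_z=\frac{\xi-z}{1-\bar z\xi},\qquad\sigma_k=\int\zeta_z^k\,d\rho .$$
Up to normalisation, $\arg\zeta_z$ is the distribution function of $\mathcal P_z$. This coordinate plays the role of the reciprocal function in [3]. One has $R=i(q+p\zeta+\bar q\zeta^2)$, and

$$Z=z+(1-|z|^2)\sum_{k\ge1}(-\bar z)^{k-1}\sigma_k.\tag{4.4}$$

Suppose that the frame moves according to

$$\dot z=v(z)+\varepsilon(1-|z|^2)\gamma,\tag{4.5}$$

where $\gamma(t)\in\mathbb C$ will be chosen later. Differentiating $\zeta_z$ gives $P=i\Omega\zeta+\varepsilon G$, with
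$$G=-\gamma+(\bar\gamma z-\gamma\bar z)\zeta+\bar\gamma\zeta^2 .$$
Thus (4.3) becomes

$$\dot\sigma=i\Omega N\sigma+\varepsilon\bigl[T_G\sigma-\gamma e_1+T_R^2\sigma+S(z)\bigr],\qquad S(z)=-pq\,e_1-2q^2e_2.\tag{4.6}$$

The transport has become a rigid rotation. Since $G^\dagger=-G$ and $R^\dagger=-R$, both $T_G$ and $T_R$ are skew-symmetric.

If the frame moves along a path $z'=(1-|z|^2)\gamma$ while $\rho$ is fixed, the same computation gives

$$\sigma'=T_G\sigma-\gamma e_1.\tag{4.7}$$

Hence the norm of the difference of the moment sequences of two densities does not depend on $z$, and equals $\|\rho-\rho'\|_j$.

**Lemma 4.1.** *One has $\|T_Ru\|\ge(p-2|q|)\|Nu\|$, where $p-2|q|>0$. Moreover, $\|T_Re_k\|^2=kD$, where $D=1+6|q|^2$.*

*Proof.* We have
$$|\langle T_Ru,Nu\rangle|\ge p\sum_kk|u_k|^2-|q|\sum_k(2k+1)|u_k||u_{k+1}|\ge(p-2|q|)\|Nu\|^2,$$
and $p-2|q|=(1-|z|)/(1+|z|)$. Next, $\|T_Re_k\|^2=(k+1)|q|^2+kp^2+(k-1)|q|^2$, and $p^2=1+4|q|^2$. ∎

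### 4.3 Locked populations

Here we use the fixed coordinate $\zeta=\xi-\xi_j$. Then $P(\zeta)=v(\zeta+\xi_j)$ and $R=i(\zeta+\xi_j)$.

**Lemma 4.2.** *For small $\tau>0$, one has $|z_j^*-\xi_j|<1$ and $\operatorname{Re}\langle T_R^2u,u\rangle\le0$. Furthermore, $\operatorname{Re}\langle T_Pu,u\rangle\le-c|u|^2$ for all $(\omega,H)$ near $(\omega_j^*,H_j^*)$.*

*Proof.* Under (2.1), $\frac{d}{dt}(1-|z_j|^2)=-\operatorname{Re}(H_j\bar z_j)(1-|z_j|^2)$. Thus $-\operatorname{Re}(H_j^*\bar z_j^*)$ is an eigenvalue of $J$, and is negative. This gives the first claim. By (4.1),
$$\langle T_R^2u,u\rangle=\langle T_Ru,T_{R^\dagger}u\rangle=-(1+O(\tau))\|Nu\|^2,$$
which gives the second.

The relation $v(z_j^*)=0$ implies $\omega_j^*=-\operatorname{Im}(H_j^*\bar z_j^*)$, so that $|H_j^*|>|\omega_j^*|$. At $(\omega,H)=(\omega_j^*,H_j^*)$ we find
$$\operatorname{Re}P_1+|P_0+\bar P_2|\le-\tau|H|\bigl(|H|-|\omega|-\tfrac12\tau|H|^2\bigr)<0 .$$
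The last claim follows from (4.2) and continuity. ∎

Let $z(t)$ solve $\dot z=v(z)$, and let $m^0(z)=((z-\xi_j)^k)_{k\ge1}$. This sequence solves (4.3) with $\varepsilon=0$. Hence $u=m-m^0(z)$ satisfies

$$\dot u=T_Pu+\varepsilon T_R^2u+\varepsilon\tilde S(z),\qquad Z=z+u_1.\tag{4.8}$$

Here $\tilde S(z)=T_R(T_Rm^0(z)+R_0e_1)$ is smooth in $z$ near $z_j^*$, for the norm $\|\cdot\|$.

## 5 Stationary solution and averaging

### 5.1 Existence of the stationary solution

**Proposition 5.1.** *For small $\varepsilon$, there is a stationary solution $\Psi^\varepsilon$ with $d(\Psi^\varepsilon,\Psi^*)\le C\varepsilon$. There is also a point $X^\varepsilon=(y^\varepsilon,z^\varepsilon)=X^*+O(\varepsilon)$ with $F(X^\varepsilon,Z^\varepsilon)=0$. In the frames given by $z^\varepsilon$, locked populations satisfy $|u^\varepsilon|\le C\varepsilon$, and drifting ones satisfy*

$$\Bigl\|\sigma^\varepsilon-\varepsilon\,\frac{pq\,e_1+q^2e_2}{i\Omega}\Bigr\|\le C\varepsilon^{3/2},\qquad\|N\sigma^\varepsilon\|\le C\varepsilon^{1/2}.\tag{5.1}$$

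*Proof.* Freeze $(\omega,H)$ near $(\omega_j^*,H_j^*)$. The zero $z_j^*$ of $v$ is simple, because $v'(z_j^*)$ equals $i\Omega_j^*$ in the drifting case and $-\operatorname{Re}(H_j^*\bar z_j^*)$ in the locked case. Let $z(\omega,H)$ be its continuation. The frozen linear equation has a unique invariant density, which is positive and continuous in $(\omega,H)$. We estimate it in the frame $z(\omega,H)$.

In the locked case, (4.8) and Lemma 4.2 give $c|u|^2\le C\varepsilon\|u\|$, so that $|u|\le C\varepsilon$.

In the drifting case, (4.6) reads $i\Omega N\sigma+\varepsilon T_R^2\sigma+\varepsilon S=0$. Taking the real part of the product with $\sigma$ and using Lemma 4.1, we get $\|N\sigma\|^2\le C\|\sigma\|$. In particular $\|N\sigma\|\le C$. Applying $N^{-1}$ to the equation bounds the first norm in (5.1) by $C\varepsilon\|N\sigma\|$. Hence $\|\sigma\|\le C\varepsilon$, then $\|N\sigma\|\le C\varepsilon^{1/2}$, and (5.1) follows.

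In both cases, the order parameter of the invariant density is $z(\omega,H)+\Delta_j(\omega,H)$, with $|\Delta_j|\le C\varepsilon$. Since $J$ is invertible, for small $\Delta\in\mathbb C^M$ the equation $F(X,z+\Delta)=0$ has a continuous solution $X(\Delta)=X^*+O(|\Delta|)$. Evaluate $(\omega_j,H_j)$ at $(y(\Delta),z(\Delta)+\Delta)$. The map $\Delta\mapsto(\Delta_j(\omega_j,H_j))_j$ sends a closed ball of radius $C\varepsilon$ continuously into itself. A Brouwer fixed point gives $\Psi^\varepsilon$. ∎

### 5.2 Equations for the deviation

We now fix the frames. For a locked population, we take $z_j(0)=z_j^\varepsilon$. For a drifting one, we determine $z_j(t)$ by

$$\int\zeta_{z_j(t)}\,d\rho_j(t)=\sigma_1^{\varepsilon}.\tag{5.2}$$

For $\rho_j=\mathcal P_{z_j^*}$, the left-hand side is $(z_j^*-z_j)/(1-\bar z_jz_j^*)$, a local diffeomorphism in $z_j$. So (5.2) has a unique solution near $z_j^*$ whenever $\rho_j$ is $W_1$-close to $\mathcal P_{z_j^*}$, and $|z_j-z_j^\varepsilon|\le C\|\rho_j-\rho_j^\varepsilon\|_j$. Equation (4.5) then defines $\gamma$.

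Put $x=X-X^\varepsilon$. Let $w=(w^j)$ collect the differences $\sigma-\sigma^\varepsilon$ of the drifting populations, so that $w_1^j=0$. Let $\ell$ collect the differences $u-u^\varepsilon$ of the locked ones. Set
$$\mathcal N^2=|x|^2+\|w\|^2+\|\ell\|^2 .$$
By (4.7) and (5.1), moving the frame from $z_j^\varepsilon$ to $z_j$ changes the moments of $\rho_j^\varepsilon$ by $O(|x|)$ in norm. Therefore

$$\mathcal N(0)\le Cd(\Psi(0),\Psi^\varepsilon),\qquad d(\Psi(t),\Psi^\varepsilon)\le C\mathcal N(t).\tag{5.3}$$

If no population is locked, $\mathcal N$ and $d$ are comparable at all times. The frames remain defined as long as $\mathcal N\le\delta$, for a small constant $\delta$. We work in this region.

Let $E_j(w)=(1-|z_j^*|^2)\sum_{k\ge2}(-\bar z_j^*)^{k-1}w_k^j$ for drifting $j$, and $E_j=0$ otherwise. By (4.4) and (4.8),
$$Z_j-Z_j^\varepsilon=z_j-z_j^\varepsilon+E_j(w)+O(\|\ell\|+\mathcal N^2+\varepsilon\mathcal N).$$
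Define the real-linear forms
$$\varphi_j(x,w)=2(q_j^*)^2\,\delta\Omega_j/\Omega_j^*-4q_j^*\,\delta q_j,$$
where the variations at $(X^*,z^*)$ are taken in the direction $\delta X=x$, $\delta Z=\delta z+E(w)$.

**Proposition 5.2.** *With $B=\partial_ZF(X^*,z^*)$, one has*

$$\dot x=Jx+BE(w)+O(\|\ell\|+\mathcal N^2+\varepsilon\mathcal N),\qquad\frac{d}{dt}\|\ell\|^2\le-c\|\ell\|^2+C\varepsilon^2\mathcal N^2.\tag{5.4}$$

*The components $k\ge2$ of $w^j$ satisfy*

$$\dot w^j=i\Omega_j(t)Nw^j+\varepsilon\bigl[T_Gw^j+T_R^2w^j+\varphi_j(x,w)e_2+\mathcal R_j\bigr],\tag{5.5}$$

*where $|G|\le C\mathcal N$, $|\Omega_j(t)-\Omega_j^*|+|R-R^*|\le C(\mathcal N+\varepsilon)$, and*
$$\|N^{-1}\mathcal R_j\|\le C\bigl(\|\ell\|+\mathcal N^2+\varepsilon^{1/2}\mathcal N\bigr).$$

*Proof.* Since $\sigma_1$ is constant, the first component of (4.6) gives

$$\gamma-\bar\gamma\sigma_2-(\bar\gamma z-\gamma\bar z)\sigma_1=i\Omega\sigma_1/\varepsilon+(T_R^2\sigma+S)_1.\tag{5.6}$$

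The right-hand side vanishes at the stationary solution. It is $O(\mathcal N)$, because $\sigma_1=\sigma_1^\varepsilon=O(\varepsilon)$. As $\sigma_1$ and $\sigma_2$ are small, $|\gamma|\le C\mathcal N$. The equation for $x$ now follows from (4.5) and Taylor's formula.

For a locked population,
$$\dot\ell^j=T_P\ell^j+\varepsilon T_R^2\ell^j+T_{P-P^\varepsilon}u^\varepsilon+\varepsilon\bigl(\tilde S(z)-\tilde S(z^\varepsilon)\bigr).$$
By (4.1), the product of the last two terms with $\ell^j$ is at most $C\varepsilon\mathcal N|\ell^j|$. Lemma 4.2 gives the second part of (5.4).

For a drifting population, subtract the stationary equation from (4.6). On the components $k\ge2$, the terms not acting on $w^j$ are
$$i(\Omega-\Omega^\varepsilon)N\sigma^\varepsilon+\varepsilon\bigl(S(z)-S(z^\varepsilon)\bigr)+\varepsilon T_G\sigma^\varepsilon+\varepsilon\bigl(T_R^2-T_{R^\varepsilon}^2\bigr)\sigma^\varepsilon .$$
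By (5.1), the first two equal $\varepsilon\varphi_je_2$, up to an error of the size allowed for $\varepsilon\mathcal R_j$. By (4.1) and (5.1), the last two are $O(\varepsilon^{3/2}\mathcal N)$ after applying $N^{-1}$. ∎

### 5.3 Averaging

We first separate the fast variables. Let $(\mathcal Aw)^j_k=ik\Omega_j^*w_k^j$. In real coordinates, write $BE(w)=\sum_{l,k}b_{lk}w_k^l+\text{c.c.}$, where the complex vectors $b_{lk}$ decay exponentially in $k$. Define
$$\Pi w=\sum_{l,k}(ik\Omega_l^*-J)^{-1}b_{lk}w_k^l+\text{c.c.},$$
so that $\Pi\mathcal Aw=J\Pi w+BE(w)$. By Proposition 5.2, $\tilde x=x-\Pi w$ satisfies
$$\dot{\tilde x}=J\tilde x+O(\|\ell\|+\mathcal N^2+\varepsilon\mathcal N).$$
Take a quadratic Lyapunov function of $J$, evaluated at $\tilde x$, and add a large multiple of $\|\ell\|^2$. The resulting function $\mathcal E$ satisfies

$$\mathcal E\asymp|\tilde x|^2+\|\ell\|^2,\qquad\mathcal N^2\asymp\mathcal E+\|w\|^2,\qquad\dot{\mathcal E}\le-c\mathcal E+C(\mathcal N+\varepsilon)^2\mathcal N^2.\tag{5.7}$$

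The form $\varphi_j(\Pi w,w)$ is a linear combination of the $w_k^l$ and $\bar w_k^l$, with exponentially decaying coefficients. Let $\alpha_j$ be the coefficient of $w_2^j$. If $w_2^j=e^{2i\Omega_j^*t}$ and all other components vanish, then $\Pi w$ is the periodic solution of (2.2). Hence

$$\Lambda_j=-4D_j+\operatorname{Re}\alpha_j,\qquad D_j=1+6|q_j^*|^2.\tag{5.8}$$

For $0<\beta<1$ and $s_j=-\operatorname{sign}\Lambda_j$, put
$$\mathcal V_0(w)=\|w\|^2+\tfrac12\sum_j(\beta s_j-1)|w_2^j|^2 .$$
This form is exactly invariant under the term $i\Omega_j(t)N$ of (5.5), whatever the value of $\Omega_j(t)$. This is what makes the basin independent of $\varepsilon$.

**Proposition 5.3** (Averaging). *There exist $\beta,K_1,\delta,\varepsilon_0>0$ and a quadratic form $\mathcal V_1$ in finitely many $w_k^j$ such that*
$$\mathcal V=\mathcal V_0+\varepsilon\mathcal V_1+\varepsilon K_1\mathcal E$$
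*satisfies $\dot{\mathcal V}\le-c\varepsilon\mathcal N^2$ whenever $\mathcal N\le\delta$ and $0<\varepsilon<\varepsilon_0$.*

*Proof.* **Step 1: the derivative of $\mathcal V_0$.** Write $T_j=T_{R_j^*}$. We use (5.5), the skew-symmetry of $T_G$ and $T_R$, and $w_1^j=0$. This gives

$$\dot{\mathcal V}_0\le2\varepsilon\mathcal Q(w)+C\varepsilon(\mathcal N+\varepsilon)\|Nw\|^2+C\varepsilon\bigl(\mathcal E^{1/2}+(\mathcal N+\varepsilon^{1/2})\mathcal N\bigr)\|Nw\|,\tag{5.9}$$

where $\mathcal Q(w)=-\sum_j\|T_jw^j\|^2+\mathcal Q_1(w)$ and
$$\mathcal Q_1(w)=\tfrac12\sum_j\operatorname{Re}\Bigl[\bigl((\beta s_j-1)(T_j^2w^j)_2+\beta s_j\varphi_j(\Pi w,w)\bigr)\bar w_2^j\Bigr].$$

**Step 2: truncation.** Let the subscript $\le K$ denote truncation to the indices $k\le K$. For $K\ge4$ and $0<\vartheta<1/2$, set
$$\mathcal Q_K(w)=-(1-\vartheta)\sum_j\|(T_jw^j)_{\le K}\|^2+\mathcal Q_1(w_{\le K}).$$
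By Lemma 4.1 and the decay of the coefficients of $\varphi_j$,

$$\mathcal Q(w)\le\mathcal Q_K(w)-(c_1\vartheta-o_K)\|Nw\|^2,\tag{5.10}$$

where $c_1>0$ is fixed and $o_K\to0$ as $K\to\infty$, uniformly in $\beta$ and $\vartheta$.

**Step 3: the average.** Let $\bar{\mathcal Q}_K$ be the time average of $\mathcal Q_K(e^{t\mathcal A}w)$. It consists of the monomials of $\mathcal Q_K$ with zero frequency. Since the $|\Omega_j^*|$ are nonzero and distinct, the only off-diagonal ones come from $\varphi_j$, and couple $w_2^j$ to some $w_k^l$ with $k\ge3$ and $k|\Omega_l^*|=2|\Omega_j^*|$. There are finitely many of these, and their coefficients are $O(\beta)$. We take $K$ larger than all such $k$.

By Lemma 4.1, $\|T_je_k\|^2=kD_j$ and $(T_j^2e_2)_2=-4D_j$. Using (5.8), the coefficient of $|w_2^j|^2$ in $\bar{\mathcal Q}_K$ is
$$-2(1-\vartheta)D_j-2(\beta s_j-1)D_j+\tfrac12\beta s_j\operatorname{Re}\alpha_j=2\vartheta D_j-\tfrac12\beta|\Lambda_j| .$$
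The coefficient of $|w_k^j|^2$ is $-(1-\vartheta)kD_j\le-1$ for $3\le k<K$, and is nonpositive for $k\ge K$. By Young's inequality, the off-diagonal terms are at most
$$\sum_j\sum_{3\le k<K}|w_k^j|^2+C_2\beta^2\sum_j|w_2^j|^2,$$
with $C_2$ independent of $\beta$, $\vartheta$ and $K$. Choosing first $\beta$ small and then $\vartheta$ small, we obtain $\bar{\mathcal Q}_K\le0$. We then fix $K$ with $o_K\le c_1\vartheta/2$.

**Step 4: the correction.** The form $\bar{\mathcal Q}_K-\mathcal Q_K$ is a finite sum of monomials with nonzero frequency. Dividing each of them by $i/2$ times its frequency gives a real quadratic form $\mathcal V_1$ whose derivative along $\mathcal A$ is $2(\bar{\mathcal Q}_K-\mathcal Q_K)$. By (5.5),
$$\dot{\mathcal V}_1=2(\bar{\mathcal Q}_K-\mathcal Q_K)(w)+O\bigl((\mathcal N+\varepsilon)\mathcal N^2\bigr).$$
Combine this with (5.7), (5.9), (5.10) and $\|w\|\le\|Nw\|$. We get
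$$\varepsilon^{-1}\dot{\mathcal V}\le-c_1\vartheta\|Nw\|^2+C\mathcal E^{1/2}\|Nw\|-cK_1\mathcal E+C(1+K_1)(\delta+\varepsilon^{1/2})\bigl(\|Nw\|^2+\mathcal E\bigr).$$
It remains to take $K_1$ large, and then $\delta$ and $\varepsilon_0$ small. ∎

### 5.4 Stability and instability

*Proof of Theorem 2.2.* Assume first that all $\Lambda_j$ are negative. Then $\mathcal V\asymp\|w\|^2+\varepsilon\mathcal E$ for small $\varepsilon$, and Proposition 5.3 gives $\dot{\mathcal V}\le-c\varepsilon\mathcal V$. As long as $\mathcal N\le\delta$, we thus have
$$\|w(t)\|^2\le Ce^{-c\varepsilon t}\mathcal N(0)^2 .$$
For small $\delta$ and $\varepsilon$, (5.7) gives $\dot{\mathcal E}\le-c\mathcal E+C\|w\|^2$. So the same bound holds for $\mathcal E(t)$, and hence for $\mathcal N(t)^2$. If $\mathcal N(0)$ is below a small constant times $\delta$, the solution never leaves the region $\mathcal N\le\delta$. Together with (5.3), this proves the first part.

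Assume now that $\Lambda_j>0$. Let $\psi=\arg\zeta_{z_j^\varepsilon}$, and define $h$ by $h\,d\theta=\pi^{-1}\cos(2\psi)\,d\psi$. We perturb $\Psi^\varepsilon$ by replacing $\rho_j^\varepsilon$ with $\rho_j^\varepsilon+sh$, which is a probability density for small $s\ne0$. Initially $x=0$, $\ell=0$, and the only nonzero component of $w$ is $w_2^j=s$. Hence $\mathcal V(0)=-\beta s^2/2+O(\varepsilon s^2)<0$. Since $|\mathcal V|\le C\mathcal N^2$, Proposition 5.3 shows that $\mathcal V$ stays negative and that

$$C\mathcal N(t)^2\ge|\mathcal V(t)|\ge cs^2e^{c\varepsilon t}\tag{5.11}$$

as long as $\mathcal N\le\delta$. So $\mathcal N$ reaches $\delta$ at some first time.

At that time, (5.7) gives $\mathcal E\le Cs^2+C(\delta+\varepsilon)^2\delta^2$. Thus $\|w\|\ge c\delta$, provided $\delta$, $\varepsilon$ and $s/\delta$ are small. As $\mathcal V<0$, we have $\mathcal V_0\le C\varepsilon\|w\|^2$. This forces $|w_2^l|\ge c\delta$ for some $l$. For that population, $|\sigma_2-\sigma_1^2|\ge c\delta-C\varepsilon$. In a fixed frame, $\rho\mapsto\sigma_2-\sigma_1^2$ is $W_1$-Lipschitz and vanishes on $\mathcal M$. The second part follows. ∎

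## 6 Extension to the global dynamics of active rotators

We fix parameters in the open set where Proposition 3.2 applies and $\Lambda>0$. Let $f(z)=v(z;\omega,b+\kappa z)$, and write $Z^{(k)}=\int\xi^k\,d\rho$. Equation (4.3) with $\zeta=\xi$ gives

$$\dot Z=f(Z)-\tfrac12\bar H\bigl(Z^{(2)}-Z^2\bigr)-\varepsilon Z,\qquad\frac{d}{dt}\sum_k\frac{|Z^{(k)}|^2}{k}\le\operatorname{Re}(H\bar Z).\tag{6.1}$$

Let $L(z)=\log(\omega+\kappa_2-b\sin\arg z)$. On the unit circle, the flow of $f$ is $\dot\phi=\omega+\kappa_2-b\sin\phi$, while $\operatorname{Re}(H\bar z)=\kappa_1+b\cos\phi$. Thus $\operatorname{Re}(H\bar z)+\nabla L\cdot f=\kappa_1$ there. We fix a closed annulus $\mathcal O=\{1-r_0\le|z|\le1\}$, not containing $z^*$, on which

$$\operatorname{Re}(H\bar z)+\nabla L\cdot f\le\kappa_1/2<0.\tag{6.2}$$

*Proof of Theorem 2.4.* **Step 1: the reduced equation.** By (6.2), the function $L(z)-\log(1-|z|^2)$ decreases along orbits of $f$ while they are in $\mathcal O$. So every forward orbit in the open disc stays in a compact subset of it. A direct computation gives
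$$\operatorname{div}\bigl((1-|z|^2)^{-2}f\bigr)=\kappa_1(1-|z|^2)^{-2}<0,$$
which excludes periodic orbits in the open disc. The only equilibrium there is the sink $z^*$. The first claim follows from the Poincaré–Bendixson theorem.

**Step 2: solutions that stay near $\mathcal M$.** We show that, for small $\eta$ and $\varepsilon$, a solution with $\limsup_{t\to\infty}W_1(\rho(t),\mathcal M)\le\eta$ converges to $\rho^\varepsilon$ in $L^2$.

For large $t$, such a solution satisfies $\dot Z=f(Z)+O(\eta+\varepsilon)$. By (6.1) and (6.2), the function $\sum_k|Z^{(k)}|^2/k+L(Z)$ has derivative at most $\kappa_1/4$ while $Z\in\mathcal O$. It is bounded below, so $Z$ visits the disc $\{|z|\le1-r_0\}$ at arbitrarily large times.

Fix a small $r_1>0$. By Step 1, there is a time $t_1$ such that the flow of $f$ maps this disc into the ball of radius $r_1/2$ around $z^*$ for all $t\ge t_1$. We apply Grönwall's lemma on intervals of length $2t_1$, restarting after each time $t_1$. For $\eta$ and $\varepsilon$ small in terms of $r_1$, this gives $|Z(t)-z^*|\le r_1$ for all large $t$.

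Thus $W_1(\rho(t),\mathcal P_{z^*})\le Cr_2$ for large $t$, where $r_2=r_1+\eta+\varepsilon$. The frame (5.2) is then defined, with $|x|+|\sigma_2|\le Cr_2$. Since all $|\sigma_k|\le1$, (5.6) shows that $\gamma$ is bounded. Now (4.6) and Lemma 4.1 give
$$\frac{d}{dt}\|\sigma\|^2\le-c\varepsilon\|\sigma\|^2+C\varepsilon\bigl(|\sigma_1|+|\sigma_2|\bigr).$$
Hence $\limsup\mathcal N^2\le Cr_2$, which is less than $\delta^2$ if $r_2$ is small.

Proposition 5.3 then applies for all large $t$, and shows that $\mathcal N^2$ is integrable at infinity. Each Fourier coefficient of $\rho-\rho^\varepsilon$ is therefore square integrable in time. It has a bounded derivative, so it tends to $0$. By parabolic smoothing, the orbit is bounded in $H^1$ for $t\ge1$. The convergence thus holds in $L^2$.

**Step 3: convergence to $\rho^\varepsilon$ is exceptional.** Fix $\varepsilon$, and let $\Phi_t$ be the semiflow on $L^2$ functions of mass one. By standard parabolic theory [13], it is $C^1$ near probability densities, and $A=D\Phi_1(\rho^\varepsilon)$ is compact. Dividing (5.11) by $s^2$ and letting $s\to0$ at fixed $t$ shows that $\|A^nh\|_{L^2}$ grows exponentially in $n$. So the spectral radius of $A$ exceeds $1$.

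There are therefore constants $1<\lambda_-<\lambda_+$, an invariant splitting $h=h_u+h_s$ of the mean-zero functions with nontrivial unstable part, and an equivalent norm such that
$$\|Ah_u\|\ge\lambda_+\|h_u\|,\qquad\|Ah_s\|\le\lambda_-\|h_s\| .$$
On a small closed ball $\mathcal U$ around $\rho^\varepsilon$, the map $\Phi_1-A$ has a small Lipschitz constant. If the difference of two points of $\mathcal U$ satisfies $\|h_u\|>\|h_s\|$, then so does the difference of their images, and $\|h_u\|$ grows by a factor at least $\lambda_-$. Hence two points whose forward orbits stay in $\mathcal U$ differ by an element of the closed cone $\mathcal C=\{\|h_u\|\le\|h_s\|\}$. This cone is not dense.

The data converging to $\rho^\varepsilon$ lie in the union of the closed sets
$$\mathcal D_n=\{\rho\in\mathcal D:\ \Phi_k\rho\in\mathcal U\text{ for all integers }k\ge n\}.$$
Suppose that some $\mathcal D_n$ has an interior point $\rho_0$, which we may take strictly positive. Then $D\Phi_n(\rho_0)h\in\mathcal C$ for all mean-zero $h\in H^1$. So $D\Phi_n(\rho_0)$ does not have dense range.

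On the other hand, after time reversal the adjoint of the linearised equation has the form
$$\partial_t\phi=\varepsilon\partial_{\theta\theta}\phi+\mathcal B(t)\phi,$$
with $\mathcal B(t)$ uniformly bounded from $H^1$ to $L^2$ on $[0,n]$. For such equations, $\phi(n)=0$ implies $\phi\equiv0$, by backward uniqueness [2]. The adjoint of $D\Phi_n(\rho_0)$ is thus injective, which is a contradiction. Every $\mathcal D_n$ is nowhere dense, and Step 2 completes the proof. ∎

## A Regularity of solutions

The energy identities of Sections 4 and 5 require $N^2\sigma$ and $N^2u$ to have finite norm. For drifting populations, this holds for smooth densities.

For locked populations, it holds if $|Z^{(k)}|\le C_\lambda e^{-\lambda k}$ for every $\lambda>0$. Indeed, the binomial formula then gives $|m_k|\le C_\lambda(|\xi_j|+e^{-\lambda})^k$. Stationary densities have this property, since they are periodic solutions of a linear differential equation with entire coefficients. The property is also propagated by (1.1). To see this, use (4.3) with $\zeta=\xi$ and the weights $e^{\lambda\min(k,k_0)}$. Transport contributes $O(e^\lambda k)$ and diffusion contributes $-\varepsilon k^2$, so Grönwall's lemma gives a bound that is uniform in $k_0$.

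It remains to extend the first part of Theorem 2.2 to arbitrary data with $d(\Psi(0),\Psi^*)\le\delta_0$. We replace $\rho_j(0)$ by $e^{s\partial_{\theta\theta}}\rho_j(0)$, $s>0$, which has the above property.

The heat flow does not increase $\|\cdot\|_j$ on differences of probability measures. This is clear if $\xi_j=0$. For a locked population, $T_R$ is lower triangular, so that Lemma 4.2 applies to every truncated moment sequence. Since $e^{s\partial_{\theta\theta}}\rho_j^\varepsilon\to\rho_j^\varepsilon$ in $\|\cdot\|_j$, the distance of the regularised data to $\Psi^\varepsilon$ has upper limit at most $d(\Psi(0),\Psi^\varepsilon)$ as $s\to0$. At a fixed time $t$, every moment of the regularised solution converges, by continuous dependence in $W_1$. The estimate passes to the limit by Fatou's lemma.

## References

1. D. M. Abrams, R. Mirollo, S. H. Strogatz, D. A. Wiley. Solvable model for chimera states of coupled oscillators. *Phys. Rev. Lett.* 101:084103, 2008.
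2. C. Bardos, L. Tartar. Sur l'unicité rétrograde des équations paraboliques et quelques questions voisines. *Arch. Rational Mech. Anal.* 50:10–25, 1973.
3. J. Barré, N. Berglund, H. Horii. Diffusion stabilises time-periodic solutions in conservation laws coupled to a relaxation oscillator. arXiv:2607.24994, 2026.
4. N. Brunel, D. Hansel. How noise affects the synchronization properties of recurrent networks of inhibitory neurons. *Neural Comput.* 18:1066–1110, 2006.
5. R. Cestnik, A. Pikovsky. Exact finite-dimensional reduction for a population of noisy oscillators and its link to Ott–Antonsen and Watanabe–Strogatz theories. *Chaos* 32:113126, 2022.
6. B. Chen, J. R. Engelbrecht, R. Mirollo. Hyperbolic geometry of Kuramoto oscillator networks. *J. Phys. A* 50:355101, 2017.
7. H. Dietert. Stability and bifurcation for the Kuramoto model. *J. Math. Pures Appl.* 105:451–489, 2016.
8. H. Dietert, B. Fernandez. The mathematics of asymptotic stability in the Kuramoto model. *Proc. R. Soc. A* 474:20180467, 2018.
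9. A. Douady, C. J. Earle. Conformally natural extension of homeomorphisms of the circle. *Acta Math.* 157:23–48, 1986.
10. J. R. Engelbrecht, R. Mirollo. Is the Ott–Antonsen manifold attracting? *Phys. Rev. Research* 2:023057, 2020.
11. G. Giacomin, K. Pakdaman, X. Pellegrin, C. Poquet. Transitions in active rotator systems: invariant hyperbolic manifold approach. *SIAM J. Math. Anal.* 44:4165–4194, 2012.
12. D. S. Goldobin. Relationships between the distribution of Watanabe–Strogatz variables and circular cumulants for ensembles of phase elements. arXiv:1810.11213, 2018.
13. D. Henry. *Geometric Theory of Semilinear Parabolic Equations.* Lecture Notes in Math. 840, Springer, 1981.
14. C. Kuehn, G. Landi. Unstable manifolds for the Kuramoto model: convergence to the Ott–Antonsen manifold. arXiv:2608.24453, 2026.
15. C. R. Laing. Disorder-induced dynamics in a pair of coupled heterogeneous phase oscillator networks. *Chaos* 22:043104, 2012.
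16. S. A. Marvel, R. E. Mirollo, S. H. Strogatz. Identical phase oscillators with global sinusoidal coupling evolve by Möbius group action. *Chaos* 19:043104, 2009.
17. E. Ott, T. M. Antonsen. Low dimensional behavior of large systems of globally coupled oscillators. *Chaos* 18:037113, 2008.
18. E. Ott, T. M. Antonsen. Long time evolution of phase oscillator systems. *Chaos* 19:023117, 2009.
19. A. Pikovsky, M. Rosenblum. Partially integrable dynamics of hierarchical populations of coupled oscillators. *Phys. Rev. Lett.* 101:264103, 2008.
20. S. Shinomoto, Y. Kuramoto. Phase transitions in active rotator systems. *Prog. Theor. Phys.* 75:1105–1110, 1986.
21. A.-S. Sznitman. Topics in propagation of chaos. In Lecture Notes in Math. 1464, pages 165–251, Springer, 1991.
22. I. V. Tyulkina, D. S. Goldobin, L. S. Klimenko, A. Pikovsky. Dynamics of noisy oscillator populations beyond the Ott–Antonsen ansatz. *Phys. Rev. Lett.* 120:264101, 2018.
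23. V. Vlasov, M. Rosenblum, A. Pikovsky. Dynamics of weakly inhomogeneous oscillator populations: perturbation theory on top of Watanabe–Strogatz integrability. *J. Phys. A* 49:31LT02, 2016.
24. S. Watanabe, S. H. Strogatz. Constants of motion for superconducting Josephson arrays. *Physica D* 74:197–253, 1994.
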